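\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\DN}{\mathsf{D}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\prop}{\mathsf{\Lambda}^{\mathsf{mod}}}
\newcommand{\qt}[1]{\mathcal{A}_{#1}}
\newcommand{\co}[1]{\mathrm{e}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
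\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The modular propinquity between Heisenberg modules]{The Modular Gromov-Hausdorff Propinquity between any two Heisenberg Modules over Quantum $2$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the modular propinquity between any two Heisenberg, free or zero modules over quantum $2$-tori, up to a factor independent of the tori, the ranks and the degrees. In particular, the propinquity separates $K$-theory classes by a gap whose exact order depends only on the curvature. This gives the optimal rate in Latr\'emoli\`ere's continuity theorem, the converse of that theorem, and all possible limits of Heisenberg modules.
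\end{abstract}
\maketitle

\section{Introduction}

The modular propinquity $\prop$, introduced by Latr\'emoli\`ere \cite{Lmod}, is a Gromov-Hausdorff distance for noncommutative vector bundles with connections. Its main test case is the family of Heisenberg modules $\mathscr{H}_\theta^{p,q,d}$ over the quantum tori $\qt{\theta}$. The main theorem of \cite{Lconv} says that, for fixed $p,q,d$, the map $\theta\mapsto\mathscr{H}_\theta^{p,q,d}$ is continuous on $\R\setminus\{\frac pq\}$. It gives no rate, excludes $\theta=\frac pq$, and does not compare modules of different topological types. Here we determine the whole metric space of Heisenberg modules up to bi-Lipschitz equivalence.

A module has \emph{class} $(c,k)\in\Z^2$ when its degree is $c$ and its rank is $c\theta+k$. The \emph{size} of $\mathscr{H}_\theta^{p,q,d}$ is $\sz=\min\{1,|\theta-\frac pq|\}$. Our main result, Theorem (\ref{main-thm}), is that for any two Heisenberg modules:
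\begin{equation*}
\prop(\E,\E')\asymp\min_{\text{symmetries}}\left(\sqrt{|\theta-\theta'|}+(\sz+\sz')\,\mathbf{1}_{(c,k)\neq(c',k')}\right)\text{.}
\end{equation*}
The constants depend only on the norm on $\R^2$ which defines the quantum metrics. Free modules and zero modules are covered too. Thus, for example, modules of bounded curvature with different degrees (up to sign) stay a fixed distance apart, however large their ranks. It follows that, up to symmetries, the only sequences of Heisenberg modules with a nonzero limit are those found in \cite{Lconv}.

Other results on the modular propinquity concern free modules \cite{Lmod}, Levi-Civita connections \cite{Huang} and ideals \cite{AY}. Rieffel \cite{Rvb,Rsphere} matches projective modules over nearby spaces, starting from projections with controlled Lipschitz constants. The exponent $\frac12$ for deformations of quantum tori goes back to Haagerup and R{\o}rdam \cite{HR}; see \cite{GLL} for deformations of Heisenberg modules. Our upper bound adapts the dilation by Weyl operators of Gerhold and Shalit \cite{GS}. The main contribution of this paper is the lower bound, and above all its uniformity in the class.

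We recall the definitions from \cite{Lprop,Lmod}.

\begin{definition}
A (Leibniz) \emph{metrized quantum vector bundle} is a left Hilbert module over a Leibniz quantum compact metric space $(\A,\Lip)$, with a densely defined norm $\DN\geq\|\cdot\|$ whose unit ball $\mathscr{D}$ is compact, such that $\DN(a\xi)\leq(\|a\|+\Lip(a))\DN(\xi)$ for self-adjoint $a$, and $\Lip$ is at most $2\DN(\xi)\DN(\eta)$ on the real and imaginary parts of $\ip{\xi}{\eta}$.
\end{definition}

\begin{definition}
A \emph{modular bridge} between two such bundles, over $\A$ and $\A'$, consists of unital embeddings $\pi,\pi'$ of $\A,\A'$ in a C*-algebra $\mathfrak{D}$, a \emph{pivot} $\mathsf{x}\in\mathfrak{D}$ of norm one, and a family of \emph{anchor pairs} $(\xi_j,\xi_j')\in\mathscr{D}\times\mathscr{D}'$. The set $\mathscr{S}_1$ of states of $\mathfrak{D}$ with $\varphi(\mathsf{x}\,\cdot)=\varphi(\cdot\,\mathsf{x})=\varphi$ must be nonempty. Put $\bn(a,b)=\|\pi(a)\mathsf{x}-\mathsf{x}\pi'(b)\|$. The \emph{length} of the bridge is the largest of:
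\begin{enumerate}
\item the Hausdorff distances, for the Monge-Kantorovich metrics, from $\mathscr{S}_1\circ\pi$ and $\mathscr{S}_1\circ\pi'$ to the state spaces of $\A$ and $\A'$ (the \emph{height});
\item the Hausdorff distance, for $\bn$, between the self-adjoint unit balls of $\Lip$ and $\Lip'$ (the \emph{basic reach});
\item the sum of the \emph{modular reach} $\sup_{i,j}\bn(\ip{\xi_i}{\xi_j},\ip{\xi_i'}{\xi_j'})$ and the \emph{imprint}. The imprint is the larger of the Hausdorff distances from $\{\xi_j\}$ to $\mathscr{D}$ and from $\{\xi_j'\}$ to $\mathscr{D}'$, for the metrics $\mathsf{k}(\xi,\eta)=\sup_{\DN(\zeta)\leq1}\|\ip{\xi-\eta}{\zeta}\|$.
\end{enumerate}
The \emph{modular propinquity} is the infimum of the total lengths of finite chains of modular bridges. It is a metric up to full quantum isometry.
\end{definition}

A short chain of bridges yields only a nonlinear correspondence between unit balls. Already for Euclidean balls, almost isometries need not be close to linear maps uniformly in the dimension \cite{Mat}. This is the obstacle to a bound which is uniform in the rank.

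After some background, we prove the upper bound. We then show that a short chain is close to a symmetry of the base, at a definite rate. Next we pass to an ultraproduct, where the correspondence becomes linear, and prove that it preserves the connection. Last, the Borsuk-Ulam theorem brings exact integer invariants back from the ultraproduct. The constant in the lower bound is not effective, and we treat only two-dimensional tori.

\begin{notation}
We fix a norm $\|\cdot\|$ on $\R^2$, with dual norm $\|\cdot\|_*$. The Euclidean norm is $|\cdot|$, and $x^\perp=(-x_2,x_1)$, $x\wedge y=x_1y_2-x_2y_1$. The constants in $\lesssim$ and $\asymp$, and those denoted by $C$, depend only on $\|\cdot\|$. Hilbert space inner products are written $(\cdot,\cdot)$. All inner products are linear in the first variable.
\end{notation}

\section{Background on Heisenberg modules and chains of bridges}

The algebra $\qt{\theta}$ is generated by unitaries $U_n$, $n\in\Z^2$, with $U_nU_m=\co{\theta}(n,m)U_{n+m}$, where $\co{\theta}(n,m)=\exp(-i\pi\theta\, n\wedge m)$. Its canonical trace is $\tau$, and $\hat a(n)=\tau(aU_n^*)$. The dual action is $\beta_x(U_n)=e^{in\cdot x}U_n$, with derivative $\partial_v$ in the direction $v$. For all $a\in\qt{\theta}$, we set $\Lip(a)=\sup_{x\neq0}\|\beta_xa-a\|/\|x\|$.

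On $L^2(\R)$, define:
\begin{equation*}
w(a,b)\xi(s)=e^{i\pi ab+2i\pi as}\xi(s+b)\quad\text{and}\quad\sigma_\eth^z=w(z_1,\eth z_2)\text{.}
\end{equation*}
Then $\sigma_\eth$ has multiplier $\co{\eth}$. Let $\frac pq$ be in lowest terms, let $d$ be a positive multiple of $q$, and assume $\eth=\theta-\frac pq\neq0$. Let $\rho$ be a multiple of an irreducible $\co{p/q}$-representation of $\Z^2$, acting on $\C^d$, and let $U_n$ act on $L^2(\R,\C^d)$ by $\sigma_\eth^n\otimes\rho(n)$. The \emph{Heisenberg module} $\mathscr{H}_\theta^{p,q,d}$ \cite{Connes,Rcan,CR} is the completion of the Schwartz space for the inner product:
\begin{equation}\label{ip-eq}
\ip{\xi}{\eta}=\sum_n(\xi,U_n\eta)U_n\text{.}
\end{equation}
It is contained in $L^2(\R,\C^d)$, and is finitely generated projective of rank $r=d|\eth|$. Its \emph{class} is $(c,k)=\operatorname{sgn}(\eth)\,(d,-\frac{dp}q)$, so that $r=c\theta+k$. Its \emph{size} is $\sz=\min\{1,|\eth|\}$. Parallel transport for its canonical connection is:
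\begin{equation*}
T_x=w\left(-\tfrac{x_2}{2\pi\eth},\tfrac{x_1}{2\pi}\right)\text{, so that }\sigma_\eth^z=T_{-2\pi\eth z^\perp}\text{.}
\end{equation*}

For $k\geq1$, the free module $\qt{\theta}^k$ has class $(0,k)$, size $1$, and transport $T_x=\beta_x$, acting entrywise. The zero module has class $(0,0)$ and size $0$. We call all these modules \emph{standard}, and call $(\theta,c,k)$ their \emph{parameters}. For a nonzero standard module, the \emph{curvature} is $F=\frac{c}{2\pi r}$, which is $\frac1{2\pi\eth}$ in the Heisenberg case, and:
\begin{equation}\label{transport-eq}
\begin{gathered}
T_xT_y=e^{-\frac i2F\,x\wedge y}T_{x+y}\text{,}\\
T_x(a\xi)=\beta_x(a)T_x\xi\text{,}\qquad\ip{T_x\xi}{T_x\eta}=\beta_x\ip{\xi}{\eta}\text{.}
\end{gathered}
\end{equation}
We write $\nabla_v$ for the generator of $t\mapsto T_{tv}$. The norm
\begin{equation*}
\DN(\xi)=\max\left\{\|\xi\|,\ \sup_{x\neq0}\frac{\|T_x\xi-\xi\|}{\|x\|}\right\}
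\end{equation*}
makes every standard module a metrized quantum vector bundle. For Heisenberg modules this is \cite[Theorem 6.11]{Lheis}. For free modules, compactness follows from Fej\'er approximation. For smooth $\xi$, the supremum equals $\sup_{\|v\|\leq1}\|\nabla_v\xi\|$.

\begin{remark}
We measure $\sigma_\eth^z$ by the length $2\pi|\eth|\|z^\perp\|$ of the translation which it covers, as the Leibniz inequalities require. The formula in \cite{Lconv} has $\|z\|$ in place of $\|z^\perp\|$; the two agree for every $\ell^p$ norm. Our proof of the upper bound for a fixed class works for either formula, and for any fixed $\rho$, isotypic or not.
\end{remark}

We use two standard facts. First, for $\ell>0$ and a Schwartz function $g$, put $T[g]=\int g(x)T_{\ell x}\,dx$. Then $\|T[g]\|\leq\|g\|_1$ and, by (\ref{transport-eq}):
\begin{equation}\label{smooth-eq}
\ell\nabla_vT[g]=T\left[-\partial_vg-\tfrac i2\ell^2F\,(v\wedge x)g\right]\text{.}
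\end{equation}
Second, let $S$ be a strongly continuous family of Hilbert space unitaries satisfying the first relation in (\ref{transport-eq}), with $F\neq0$. Then
\begin{equation}\label{vacuum-eq}
\Pi(S)=\frac{|F|}{2\pi}\int e^{-|F||x|^2/4}S_x\,dx
\end{equation}
is the projection onto its vacuum vectors \cite[Chapter 1]{Folland}. For a Heisenberg module, $\Pi(T)$ has rank $d$.

\begin{lemma}\label{radius-lemma}
For every standard module, $\sup\{\|\xi\|^2:\DN(\xi)\leq1\}\asymp\sz$.
\end{lemma}

\begin{proof}
Only Heisenberg modules need a proof. Choose $x,y$ of length $\asymp|F|^{-1/2}$ with $T_xT_y=-T_yT_x$. Then $2\|\xi\|=\|T_xT_y\xi-T_yT_x\xi\|\leq2(\|x\|+\|y\|)\DN(\xi)$. Together with $\|\xi\|\leq\DN(\xi)$, this gives the upper bound. If $\xi=\Pi(T)\xi$, then (\ref{smooth-eq}) with $\ell=|F|^{-1/2}$ gives $\DN(\xi)\lesssim\sz^{-1/2}\|\xi\|$.
\end{proof}

Let $G$ be the finite group of matrices in $\mathrm{GL}_2(\Z)$ which preserve $\|\cdot\|_*$. The group $\Gamma$ of \emph{symmetries} of the parameters is generated by
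\begin{equation*}
(\theta,c,k)\mapsto(\theta+1,c,k-c)
\end{equation*}
and, if $G$ contains a matrix of determinant $-1$, by $(\theta,c,k)\mapsto(-\theta,-c,k)$.

\begin{lemma}\label{sym-lemma}
Let $M\in G$ and let $\chi$ be a character of $\Z^2$. The isomorphisms
\begin{equation*}
U_{Mn}\mapsto\chi(n)U_n\in\qt{(\det M)\theta}\quad\text{and}\quad U_n\mapsto(-1)^{n_1n_2}U_n\in\qt{\theta+1}
\end{equation*}
are covered by full quantum isometries from any standard module over $\qt{\theta}$ onto a standard module whose parameters are changed by the corresponding element of $\Gamma$. Standard modules with parameters in one $\Gamma$-orbit are fully isometric.
\end{lemma}

\begin{proof}
The first map carries $\beta_x$ to $\beta_{M^{\mathsf T}x}$, and $M^{\mathsf T}$ preserves $\|\cdot\|$. By the Stone-von Neumann theorem, $z\mapsto\sigma_\eth^{Mz}$ is equivalent to $\sigma_{(\det M)\eth}$, by a unitary which preserves the Schwartz space and carries $T_x$ to $T_{M^{\mathsf T}x}$. The representation $\rho$ becomes $\overline{\chi(n)}\rho(Mn)$. For the second map, it becomes $(-1)^{n_1n_2}\rho(n)$. On free modules, apply the maps entrywise. Finally, irreducible $\co{p/q}$-representations of $\Z^2$ are equivalent up to a character, so the case $M=1$ shows that the choice of $\rho$ is immaterial.
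\end{proof}

The next lemma records all that we need from a chain of bridges. It is a variant of the target sets and tunnels of \cite{Lprop,Ldual,Lmod}. Primes always refer to the second module.

\begin{lemma}\label{relation-lemma}
Let $\E,\E'$ be standard modules with $\prop(\E,\E')<\eps$. There are relations $\sim_l$, $l\geq0$, between $\qt{\theta}$ and $\qt{\theta'}$, increasing in $l$, and a set $\Rel\subseteq\mathscr{D}\times\mathscr{D}'$, with the following properties.
\begin{enumerate}
\item We have $1\sim_01$. If $a\sim_lb$, then $a^*\sim_lb^*$ and $\big|\|a\|-\|b\|\big|\leq C\eps l$, and $\Lip(a),\Lip(b)\leq2l$.
\item If $a_i\sim_{l_i}b_i$ and $z\in\C$, then $za_1+a_2\sim_{|z|l_1+l_2}zb_1+b_2$, and $a_1a_2\sim_lb_1b_2$ with $l=C(\|a_1\|l_2+\|a_2\|l_1+\eps l_1l_2)$.
\item If $\Lip(a)<\infty$, then $a\sim_{2\Lip(a)}b$ for some $b$. If $a=a^*$, we may take $b=b^*$ with $\Lip(b)\leq\Lip(a)$. The same holds with the algebras exchanged.
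\item The set $\Rel$ is convex, equals $-\Rel$, and projects onto both factors. If $(\xi,\xi')$ and $(\eta,\eta')$ lie in $\Rel$, then $\ip{\xi}{\eta}\sim_5\ip{\xi'}{\eta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chain of bridges through base spaces $(\A_j,\Lip_j)$, $0\leq j\leq m$, of lengths less than $\lambda_1,\ldots,\lambda_m$, with $\sum\lambda_j\leq\eps$. For self-adjoint $\mathbf{a}=(a_j)\in\bigoplus\A_j$, set:
\begin{equation*}
\mathcal{L}(\mathbf{a})=\max_j\left\{\Lip_j(a_j),\ \lambda_j^{-1}\bn_j(a_{j-1},a_j)\right\}\text{.}
\end{equation*}
In general, set $\mathcal{L}(\mathbf{a})=\sup_{|z|=1}\mathcal{L}(\Re(z\mathbf{a}))$. Write $a\sim_lb$ if $a=a_0$ and $b=a_m$ for some $\mathbf{a}$ with $\mathcal{L}(\mathbf{a})\leq l$.

On self-adjoint elements, $\mathcal{L}$ is Leibniz for the Jordan and Lie products. Hence $\mathcal{L}(\mathbf{ab})\leq8(\|\mathbf{a}\|\mathcal{L}(\mathbf{b})+\mathcal{L}(\mathbf{a})\|\mathbf{b}\|)$ in general. For self-adjoint $\mathbf{a}$, the bound on the height gives $\big|\|a_j\|-\|a_{j-1}\|\big|\leq2\lambda_j\mathcal{L}(\mathbf{a})$. Applying this to $\mathbf{a}^*\mathbf{a}$, we get $\|\mathbf{a}\|\leq\|a_j\|+32\eps\mathcal{L}(\mathbf{a})$ for all $\mathbf{a}$ and $j$. This proves (1) and (2). The bound on the basic reach gives (3).

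For the $j$th bridge, relate $\xi$ to $\xi'$, in the respective unit balls, when they are within $\lambda_j$, for $\mathsf{k}$, of the two components of a point of the symmetric convex hull of the anchor pairs. This relation is convex, stable under negation, and onto both balls. For two related pairs, $\bn_j(\ip{\xi}{\eta},\ip{\xi'}{\eta'})\leq5\lambda_j$, and likewise for the adjoints. The composite $\Rel$ of these relations satisfies (4).
\end{proof}

\section{The upper bound}

\begin{theorem}\label{upper-thm}
For any two standard modules:
\begin{equation*}
\prop(\E,\E')\lesssim\sqrt{|\theta-\theta'|}+(\sz+\sz')\,\mathbf{1}_{(c,k)\neq(c',k')}\text{.}
\end{equation*}
\end{theorem}

Let $\delta=\theta'-\theta$ and $h=|\delta|$, and assume for now that $h>0$. Let $\Omega(s)=(2/h)^{1/4}e^{-\pi s^2/h}$, and let $Q$ be the projection of $L^2(\R)$ onto $\C\Omega$. Rescaling (\ref{vacuum-eq}) gives:
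\begin{equation}\label{Q-eq}
Q=\iint\gamma(a,b)w(a,b)\,da\,db\text{,}\quad\gamma(a,b)=(w(a,b)\Omega,\Omega)=e^{-\frac\pi2(ha^2+b^2/h)}\text{.}
\end{equation}
Embed $\qt{\theta}$ and $\qt{\theta'}$ in $\qt{\theta}\otimes\B(L^2(\R))$ by $\pi(a)=a\otimes1$ and $\pi'(U_n')=U_n\otimes\sigma_\delta^n$. The map $\pi'$ is equivariant, hence injective. We take $\mathsf{x}=1\otimes Q$ as pivot. Compressing $\pi'$ to $\Omega$ gives the unital completely positive map $\Psi(U'_n)=e^{-\pi h|n|^2/2}U_n$. We also write $\Psi$ for the analogous map in the other direction. Both are equivariant, so they do not increase $\Lip$.

\begin{lemma}\label{base-bridge-lemma}
We have $\|[\pi'(b),\mathsf{x}]\|\lesssim\sqrt h\,\Lip(b)$ and $\|\Psi^2a-a\|\lesssim\sqrt h\,\Lip(a)$, and:
\begin{equation*}
\bn(a,b)\leq\min\{\|a-\Psi b\|,\|\Psi a-b\|\}+C\sqrt h\,(\Lip(a)+\Lip(b))\text{.}
\end{equation*}
The height and the basic reach are $\lesssim\sqrt h$.
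\end{lemma}

\begin{proof}
Conjugation by $1\otimes w(a,b)$ implements $\beta_{2\pi(b,-\delta a)}$ on the range of $\pi'$, so (\ref{Q-eq}) gives the first estimate. The map $\Psi^2$ is a Gaussian average of $\beta$ of variance $\asymp h$, which gives the second. Since $\bn(a,b)\leq\|a-\Psi b\|+\|[\pi'(b),\mathsf{x}]\|$, the displayed bound follows, and so does the bound on the reach. For any state $\varphi$ of $\qt{\theta}$, the product of $\varphi$ with the vector state of $\Omega$ lies in $\mathscr{S}_1$, and restricts to $\varphi$ and $\varphi\circ\Psi$. Taking $\varphi=\psi\circ\Psi$ approximates any state $\psi$ of $\qt{\theta'}$ within $C\sqrt h$.
\end{proof}

\begin{lemma}\label{anchors-lemma}
Suppose $\E,\E'$ are Heisenberg modules with the same $p,q,d,\rho$, and $0<h\leq\sz/2$. There is a set of pairs $(\xi_j,\eta_j)$, projecting onto $\mathscr{D}$ and $\mathscr{D}'$, with $\|\Psi\ip{\xi_i}{\xi_j}-\ip{\eta_i}{\eta_j}\|\lesssim\sqrt h$ for all $i,j$.
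\end{lemma}

\begin{proof}
Put $\ell=\sqrt{\sz}$ and $\lambda=\eth/\eth'$. Then $\lambda\in[\frac23,2]$, $\sz'\asymp\sz$, and $|1-\lambda|=h/|\eth'|\leq2h/\ell^2$.

For a vector $\xi$ in a representation of a quantum torus, let $\|\xi\|_{\mathrm b}$ be the norm of the map $\zeta\mapsto((\zeta,U_n\xi))_n$ into $\ell^2(\Z^2)$. Define $\ip{\xi}{\eta}$ by (\ref{ip-eq}). For Fourier polynomials $a,b$, we have $\tau(a\ip{\xi}{\eta}b^*)=(a\xi,b\eta)$. Therefore $\|\ip{\xi}{\eta}\|\leq\|\xi\|_{\mathrm b}\|\eta\|_{\mathrm b}$ in the weak closure, and $\|\cdot\|_{\mathrm b}$ is the module norm on a Heisenberg module.

On $L^2(\R^2,\C^d)$, we write $\otimes$ for tensor products in the coordinates $(s_1,s_2)$, and $\boxtimes$ for those in the coordinates $s=s_1+s_2$, $u=\lambda s-s_1$. The Jacobian is $1$, and substitution gives:
\begin{align}
w(a,b)\otimes1&=w(\lambda a,b)\boxtimes w(-a,(\lambda-1)b)\text{,}\label{w1}\\
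1\otimes w(a,b)&=w((1-\lambda)a,b)\boxtimes w(a,\lambda b)=T'_{2\pi(b,-\delta a)}\boxtimes w(a,\lambda b)\text{,}\label{w2}\\
1\boxtimes w(a,b)&=w((\lambda-1)a,-b)\otimes w(\lambda a,b)=T_{2\pi(-b,\lambda\delta a)}\otimes w(\lambda a,b)\text{.}\label{w3}
\end{align}
Moreover $U_n\otimes\sigma_\delta^n=U_n'\boxtimes1$. For this representation of $\qt{\theta'}$, we have:
\begin{equation*}
\|\xi\otimes\psi\|_{\mathrm b}\leq\|\xi\|_{\E}\|\psi\|_2\quad\text{and}\quad\|\eta\boxtimes\psi\|_{\mathrm b}\leq\|\eta\|_{\E'}\|\psi\|_2\text{.}
\end{equation*}
Indeed, expand $\zeta$ along an orthonormal basis of the second factor and use the Cauchy-Schwarz inequality. Also $\ip{\xi_1\otimes\Omega}{\xi_2\otimes\Omega}=\Psi\ip{\xi_1}{\xi_2}$ and $\ip{\eta_1\boxtimes\Omega}{\eta_2\boxtimes\Omega}=\ip{\eta_1}{\eta_2}$. It thus suffices to show that the pairs in $\mathscr{D}\times\mathscr{D}'$ with
\begin{equation}\label{pair-eq}
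\|\xi\otimes\Omega-\eta\boxtimes\Omega\|_{\mathrm b}\leq C\sqrt h
\end{equation}
project onto both factors.

Let $S_\psi\xi$ be the inner product of $\xi\otimes\Omega$ with $\psi$ in the variable $u$. The kernel of $S_\psi$ is $\Omega(s-s_1)\overline{\psi(\lambda s-s_1)}$, which is a Schwartz function when $\psi$ is one. Taking this inner product intertwines $U'_n\boxtimes1$ with $U'_n$, so $\|S_\psi\xi\|_{\E'}\leq\|\psi\|_2\|\xi\|_{\E}$. By (\ref{w1}):
\begin{equation*}
T'_xS_\psi=S_{Y_x\psi}T_x\text{, where }Y_x=w\left(\tfrac{x_2}{2\pi\eth},\tfrac{(\lambda-1)x_1}{2\pi}\right)\text{.}
\end{equation*}
If $\psi$ is $\Omega$ or $\Omega(\lambda\,\cdot)$, then $\|Y_x\psi-\psi\|_2\lesssim|x|\sqrt h/\ell^2$. With Lemma (\ref{radius-lemma}), this gives $\DN'(S_\psi\xi)\leq\mu\DN(\xi)$, where $\mu=1+C\sqrt h/\ell$. Let $S=S_\Omega$. Comparing kernels shows that its Hilbert space adjoint $S^*$ is the operator $S_{\Omega(\lambda\cdot)}$ built with $\E$ and $\E'$ exchanged. So $\DN(S^*\eta)\leq\mu\DN'(\eta)$ as well.

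Let $\xi\in\mathscr{D}$. By (\ref{Q-eq}) and (\ref{w3}):
\begin{equation*}
S\xi\boxtimes\Omega=(1\boxtimes Q)(\xi\otimes\Omega)=\iint\gamma(a,b)\,T_{2\pi(-b,\lambda\delta a)}\xi\otimes w(\lambda a,b)\Omega\,da\,db\text{.}
\end{equation*}
Deleting $T$ from this integral costs at most $C\sqrt h$ for $\|\cdot\|_{\mathrm b}$. The vector $\iint\gamma(a,b)w(\lambda a,b)\Omega\,da\,db$ is within $C|1-\lambda|$ of $\Omega$: after rescaling to $h=1$, it is a smooth function of $\lambda$, equal to $\Omega$ at $1$. As $|1-\lambda|\|\xi\|\lesssim h/\ell\leq\sqrt h$ and $(\mu-1)\|\xi\|\lesssim\sqrt h$, the pair $(\xi,S\xi/\mu)$ satisfies (\ref{pair-eq}). For $\eta\in\mathscr{D}'$, the same computation applies to $S^*\eta\otimes\Omega=(1\otimes Q)(\eta\boxtimes\Omega)$, using (\ref{w2}). It shows that $(S^*\eta/\mu,\eta)$ satisfies (\ref{pair-eq}).
\end{proof}

\begin{proof}[Proof of Theorem (\ref{upper-thm})]
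Use the bridge above, or the identity bridge if $h=0$, with the single anchor pair $(0,0)$. By Lemma (\ref{radius-lemma}), its length is $\lesssim\sqrt h+\sz+\sz'$. This settles the case of distinct classes, and of two zero modules.

Let the classes be equal and nonzero. By Lemma (\ref{sym-lemma}), we may assume $h>0$ and, for Heisenberg modules, $\rho=\rho'$. If $h>\sz/2$, then $\sz+\sz'\leq\min\{2,5h\}\lesssim\sqrt h$, and the same bridge works. Otherwise, for Heisenberg modules, take the anchor pairs of Lemma (\ref{anchors-lemma}). The imprint is zero, and the modular reach is $\lesssim\sqrt h$ by Lemma (\ref{base-bridge-lemma}).

For free modules, view elements as rows and take the pairs $(\Psi\eta,\eta)$ and $(\xi,\Psi\xi)$. The first two estimates of Lemma (\ref{base-bridge-lemma}) hold for rows, with the same proof. So every such pair $(\xi,\eta)$ has $\|\xi-\Psi\eta\|\lesssim\sqrt h$. Moreover $\Psi\ip{\eta_1}{\eta_2}-\ip{\Psi\eta_1}{\Psi\eta_2}$ has the norm of $\mathsf{x}\pi'(\eta_1)(1-\mathsf{x})\pi'(\eta_2)^*\mathsf{x}$, which is $\lesssim h$. We conclude as before.
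\end{proof}

\section{Rigidity of the base spaces}

\begin{convention}\label{seq-conv}
From now on, $\E$, $\E'$ and $\eps$ denote sequences, whose index we suppress, with $\prop(\E,\E')<\eps\to0$ and $\theta,\theta'$ bounded. We fix a free ultrafilter. Limits and the symbols $O$, $o$ are taken along it, and statements about terms hold on a set of indices which belongs to it. An object is \emph{fixed} when it does not depend on the index. The constants in $O(\cdot)$ may depend on fixed objects.
\end{convention}

By Lemma (\ref{relation-lemma}), we may choose $b_n\in\qt{\theta'}$ with $U_n\sim_{C|n|}b_n$, $b_0=1$ and $b_{-n}=b_n^*$. Then $\|b_n\|\leq1+C\eps|n|$ for all $n$, and for $|n|,|m|\leq1/\eps$:
\begin{equation}\label{mult-eq}
\|b_nb_m-\co{\theta}(n,m)b_{n+m}\|\leq C\eps(|n|+|m|)\text{.}
\end{equation}

\begin{theorem}\label{base-thm}
After $\E'$ and the relations of Lemma (\ref{relation-lemma}) are transported by isometries from Lemma (\ref{sym-lemma}), we have $|\theta-\theta'|=O(\eps^2)$, and $\|b_n-U_n'\|=O(|n|\sqrt\eps)$ uniformly for $|n|\leq\eps^{-1/2}$.
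\end{theorem}

Write $[a]$ for the class of a bounded sequence in an ultraproduct. If $a$ is bounded, $a\sim_lb$ and $\eps l\to0$, put $\Phi[a]=[b]$. By Lemma (\ref{relation-lemma}), $\Phi$ is a well-defined isometric *-homomorphism on the *-algebra of such classes. For a sequence $\ell\in(0,1]$ with $\eps=o(\ell)$, let $\B_\ell$ be the closure of:
\begin{equation*}
\left\{[a]:\|a\|+\ell\,\Lip(a)=O(1)\right\}\text{.}
\end{equation*}
Then $\Phi$ gives a *-isomorphism $\B_\ell\to\B_\ell'$. By Fej\'er approximation, $\B_1$ is generated by the $[U_n]$. It carries the dual action, so $\B_1=\qt{\lim\theta}$.

For fixed $n$, smoothing $b_n$ and taking the polar part gives a smooth unitary $u_n$ with $\|u_n-b_n\|=O(\eps)$ and $\Lip(u_n)=O(1)$. The winding vector of a smooth unitary is defined by $\wind(u)\cdot v=-i\tau(u^*\partial_vu)$. It depends only on the $K_1$-class, and $\wind(U_n)=n$. By \cite{PV}, $n\mapsto U_n$ induces an isomorphism of $\Z^2$ onto $K_1$ of any quantum $2$-torus. Thus $\wind(u_n)$ is a bounded sequence in $\Z^2$, and so is constant along the ultrafilter. By (\ref{mult-eq}), $\wind(u_n)=Mn$ for a fixed integer matrix $M$.

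This matrix is invertible over $\Z$. Indeed, given $m$, the isomorphism $\Phi:\B_1\to\B_1'$ provides $n$ such that $[u_n]$ and $[U_m']$ have the same class in $K_1(\B_1')$. After stabilization, they differ by a finite product of exponentials. This relation lifts to the terms of the sequence, so $Mn=m$.

\begin{lemma}\label{flow-lemma}
We have $M\in G$. If $n\neq0$ and $v$ are fixed, with $\|v\|=1$ and $Mn\cdot v=\|n\|_*$, then $g_n=u_n(U'_{Mn})^*$ satisfies $\|\beta_{tv}g_n-g_n\|=O(\sqrt\eps)$, uniformly for bounded $t$.
\end{lemma}

\begin{proof}
Write $u=u_n$ and $\nu=\|n\|_*$. For a smooth function $H=\sum H_{jl}z^jw^l$ on $\T^2$, put $H\{y\}=\sum H_{jl}u^jyu^l$. This operation is multiplicative in $H$, and bounded for both $\|y\|$ and $\|y\|_1=\tau(|y|)$. For a smooth $f$ on $\T$, let $f'$ be its angular derivative and let $f^{[1]}(z,w)=\frac{f(z)-f(w)}{z-w}$. Then $\partial_vf(u)=f^{[1]}\{\partial_vu\}$ and $f^{[1]}\{iu\}=f'(u)$.

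For any $z,w\in\T$, there is a smooth real $f$ with $|f'|\leq1$, with $f'=1$ near $z$ and $w$, and with $f^{[1]}(z,w)\neq0$. By compactness, we can fix finitely many smooth real functions $f_j,\chi_j$ such that $|f_j'|\leq1$, $f_j'=1$ on the support of $\chi_j$, and the functions
\begin{equation*}
H_j(z,w)=\chi_j(z)f_j^{[1]}(z,w)\chi_j(w)
\end{equation*}
have no common zero. After normalization, $\sum\chi_j^2=1$.

As $\Lip(f_j(U_n))\leq\nu$, there is a self-adjoint $a_j$ with $f_j(U_n)\sim_{2\nu}a_j$ and $\Lip(a_j)\leq\nu$. We have $\|b_{ln}-u^l\|=O(l^2\eps)$ uniformly in $l\in\Z$: use (\ref{mult-eq}) inductively when $|ln|\leq1/\eps$, and the bound on $\|b_{ln}\|$ otherwise. Summing the Fourier series of $f_j$ and using Lemma (\ref{relation-lemma}), we get $\|a_j-f_j(u)\|=O(\eps)$. We replace $a_j$ by a Fej\'er mean, which is smooth and retains these two bounds.

For any fixed $v$ of norm one, $Z_j=\chi_j(u)(\nu-\partial_va_j)\chi_j(u)$ is positive. Integration by parts and the trace property give:
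\begin{equation*}
\tau(\chi_j^2(u)\partial_va_j)=\tau(\chi_j^2(u)\partial_vf_j(u))+O(\eps)=-i\tau(\chi_j^2(u)u^*\partial_vu)+O(\eps)\text{.}
\end{equation*}
Therefore:
\begin{equation}\label{defect-eq}
\sum_j\|Z_j\|_1=\nu-Mn\cdot v+O(\eps)\text{.}
\end{equation}
Hence $\|Mn\|_*\leq\|n\|_*$ for all $n$. A contraction which preserves area is an isometry, so $M\in G$.

Now let $v$ be as in the statement, so that $\|Z_j\|_1=O(\eps)$ by (\ref{defect-eq}). Call a sequence \emph{negligible} if it equals $\partial_vy_0+y_1$ with $\|y_0\|+\|y_1\|_1=O(\eps)$. As $\|\partial_vu^l\|=O(|l|)$, negligible sequences are preserved by $H\{\cdot\}$ for each fixed smooth $H$. For $y=\partial_vu-i\nu u$, the element
\begin{equation*}
H_j\{y\}=\chi_j(u)\,\partial_v(f_j(u)-a_j)\,\chi_j(u)-Z_j
\end{equation*}
is negligible. The $H_j$ generate the unit ideal of $C^\infty(\T^2)$, so $y$ is negligible. Write $y=\partial_vy_0+y_1$ accordingly, and integrate by parts:
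\begin{equation*}
X:=e^{-i\nu t}\beta_{tv}u-u=\int_0^te^{-i\nu s}\beta_{sv}(y)\,ds=\int_0^te^{-i\nu s}\beta_{sv}(y_1)\,ds+O(\eps)\text{.}
\end{equation*}
Average $\beta_{sv^\perp}X$ over $0\leq s\leq\sqrt\eps$. This changes $X$ by $O(\sqrt\eps)$, since $\Lip(X)=O(1)$. It turns the last integral into $\int_{\T^2}K(x)\beta_x(y_1)\,dx$, with $\|K\|_\infty=O(\eps^{-1/2})$ and $dx$ the Haar probability measure.

Such an integral has norm at most $\|K\|_\infty\|y_1\|_1$. To see this, factor $y_1=ab$ with $\tau(aa^*)=\tau(b^*b)=\|y_1\|_1$, and use the operator Cauchy-Schwarz inequality together with $\int\beta_x\,dx=\tau$. Hence $\|X\|=O(\sqrt\eps)$, as claimed.
\end{proof}

\begin{lemma}\label{scalar-lemma}
For each fixed $n$, the unitary $g_n$ is within $O(\sqrt\eps)$ of a scalar.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to $O(\sqrt\eps)$, and call $n$ \emph{good} if the conclusion holds. Put $a=g_n$ and $b=U'_{Mn}g_m(U'_{Mn})^*$. By (\ref{mult-eq}), $ab$ is $\approx$ a unimodular multiple of $g_{n+m}$. So the good vectors form a subgroup.

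For each $n\neq0$, choose $v_n$ as in Lemma (\ref{flow-lemma}), with $v_{-n}=-v_n$. We claim that if $v_n,v_m$ are linearly independent, then $n$ or $m$ is good. For $x=tv_{n+m}$ with $t$ bounded, $\beta_x(ab)\approx ab$, that is, $a^*\beta_x(a)\approx b\beta_x(b)^*$. The left side is almost invariant along $v_n$, and the right side along $v_m$. So both are almost invariant under $\T^2$, and are $\approx$ scalars.

The vector $v_{n+m}$ is independent of $v_n$ or of $v_m$. In the first case, $\beta_x(a)$ is $\approx$ a multiple of $a$ uniformly on $\T^2$, so $\beta_x(a)\approx\tau(a^*\beta_xa)a$. Taking Fourier coefficients gives $\hat a(l)U_l'\approx|\hat a(l)|^2a$, uniformly in $l$. Since $\sum|\hat a(l)|^2=1$ and $\sum|l|^2|\hat a(l)|^2=O(1)$, some $|\hat a(l)|$ is bounded below. Thus $a$ is $\approx$ a multiple of $U_l'$, and $l=\wind(a)=0$. In the second case, the same argument applies to $b$. This proves the claim.

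If some $n$ were not good, then every $m$ with $|Mm\cdot v_n|<\|m\|_*$ would be good. These are the lattice points of a nonempty open cone, and they generate $\Z^2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{base-thm})]
By Lemmas (\ref{scalar-lemma}) and (\ref{sym-lemma}), we may arrange that $b_n=U_n'+O(\sqrt\eps)$ for $n=(1,0)$ and $n=(0,1)$. Then (\ref{mult-eq}) gives $e^{2i\pi(\theta-\theta')}\to1$. After an integer shift, $\theta-\theta'\to0$.

We improve this with the winding invariant of Exel and Loring \cite{EL}. Recall that $\tau\log(xy)=\tau\log x+\tau\log y$ for unitaries close to $1$ \cite{HS}. Write $[u,v]=uvu^*v^*$ in this proof. When $e^{2i\pi t}[u,v]$ is close to $1$, put $I_t(u,v)=\tau\log(e^{2i\pi t}[u,v])$. The identity $[u'u,v]=u'[u,v]u'^*[u',v]$ gives:
\begin{equation*}
I_{t+t'}(u'u,v)=I_t(u,v)+I_{t'}(u',v)\text{.}
\end{equation*}
Also $I_0(u',v)=0$ for $u'$ close to $1$, so small perturbations of $u$ do not change $I_t(u,v)$. The same statements hold in the second variable.

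Let $N=\lfloor c_0/\eps\rfloor$, with $c_0>0$ fixed and small. For $1\leq j\leq N$, let $x_j,y_j$ be the polar parts of $b_{(j,0)},b_{(0,j)}$. By (\ref{mult-eq}), the elements $x_{j+1}-x_1x_j$, $y_{j+1}-y_1y_j$ and $e^{2i\pi jl\theta}[x_j,y_l]-1$ have norms at most $Cc_0$. By induction:
\begin{equation*}
I_{N^2\theta}(x_N,y_N)=N^2I_\theta(x_1,y_1)=N^2I_\theta(U'_{(1,0)},U'_{(0,1)})=2i\pi N^2(\theta-\theta')\text{.}
\end{equation*}
The left side has modulus at most $1$, so $|\theta-\theta'|=O(\eps^2)$.

Finally, for $|n|\leq\eps^{-1/2}$, one unit step in $n$ increases $\|b_n-U_n'\|$ by $O(\sqrt\eps+\eps|n|+|\theta-\theta'||n|)=O(\sqrt\eps)$, by (\ref{mult-eq}).
\end{proof}

\section{Rigidity of the connections}

We keep Convention (\ref{seq-conv}) and the normalization of Theorem (\ref{base-thm}). We also assume:
\begin{equation}\label{scale-eq}
\sz\geq\sz'\text{,}\qquad\ell=\sqrt{\sz}>0\text{,}\qquad\eps=o(\ell^2)\text{.}
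\end{equation}
For $(\xi,\xi')\in\Rel$, we have $\|\xi\|^2=\|\xi'\|^2+O(\eps)$. So Lemma (\ref{radius-lemma}) gives $\sz'\asymp\sz$. Hence $\ell^2F$ and $\ell^2F'$ are bounded, and in both modules $\|\xi\|\lesssim\ell\,\DN(\xi)$.

Let $\X$ be the closure of $\{[\xi]:\ell\,\DN(\xi)=O(1)\}$ in the ultraproduct of the modules $\E$. It is a nonzero Hilbert module over $\B=\B_\ell$. The maps $\bT_x[\xi]=[T_{\ell x}\xi]$ and $\bb_x[a]=[\beta_{\ell x}a]$ are strongly continuous in $x$, and satisfy (\ref{transport-eq}) with curvature $\lim\ell^2F$. We define $\X'$, $\B'$ and $\bT'$ with the same $\ell$.

If $(\xi,\xi')\in l\Rel$ with $l=O(1/\ell)$, put $\Theta[\xi]=[\xi']$. As $\eps/\ell^2\to0$, Lemma (\ref{relation-lemma}) gives $\ip{\Theta\xi}{\Theta\eta}=\Phi\ip{\xi}{\eta}$. It follows that $\Theta$ is well defined and extends to a linear isometry of $\X$ onto $\X'$, with $\Theta(a\xi)=\Phi(a)\Theta\xi$.

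\begin{theorem}\label{connection-thm}
We have $\Theta\bT_x=\bT'_x\Theta$ for all $x\in\R^2$, and $\Theta U_n=U_n'\Theta$ for all fixed $n$. Moreover $\lim\ell^2F=\lim\ell^2F'$.
\end{theorem}

The first lemma uses Johnson's averaging over an approximate diagonal \cite{Johnson}.

\begin{lemma}\label{equiv-lemma}
On $\B$, we have $\Phi\bb_x=\bb_x\Phi$.
\end{lemma}

\begin{proof}
By Fej\'er approximation, it suffices to consider $[a]$ with $\|a\|+\ell\,\Lip(a)\leq1$ and $\hat a$ supported in $|n|\leq K/\ell$, for a fixed $K\geq1$. Define linear maps on Fourier polynomials by $\psi(U_n)=b_n$ and $\iota(U_n)=U_n'$. For a polynomial $y$ of degree $O(1/\ell)$, the Cauchy-Schwarz inequality gives $\sum|\hat y(n)|=O(\|y\|/\ell)$. So $y\sim_l\psi(y)$ with $l=O(\|y\|/\ell^2)$. In particular $\|\psi(y)\|\leq(1+o(1))\|y\|$ and $\Phi[a]=[\psi(a)]$. As $\iota$ is equivariant, it suffices to prove $\psi(a)-\iota(a)\to0$.

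Fix a smooth compactly supported $W\geq0$ which equals $1$ on $[-1,1]^2$, and fix $K'\geq K$. Put $N=K'/\ell$, $w_m=N^{-2}W(m/N)$ and $X=\sum_mw_mb_mU'_{-m}$. As $N\sqrt\eps\to0$, Theorem (\ref{base-thm}) gives $X=\sum w_m+o(1)$, and $\sum w_m\geq1$. For $n,m=O(N)$, we have:
\begin{equation*}
b_{m+n}U'_{-m-n}U_n'=\co{\theta'}(n,m)b_{m+n}U'_{-m}=b_nb_mU'_{-m}+O(\eps N)\text{.}
\end{equation*}
Therefore:
\begin{equation*}
\psi(a)X-X\iota(a)=\sum_m\psi(y_m)b_mU'_{-m}+O(\eps N^2)\text{,}
\end{equation*}
where $y_m=\sum_n(w_m-w_{m+n})\hat a(n)U_n$. Writing $W(p)=\int\check W(x)e^{ip\cdot x}dx$, we get:
\begin{equation*}
y_m=N^{-2}\int\check W(x)e^{im\cdot x/N}(a-\beta_{x/N}a)\,dx\text{.}
\end{equation*}
Thus $\|y_m\|\leq C_WN^{-2}/K'$, and at most $C_WN^2$ of the $y_m$ are nonzero, where $C_W$ does not depend on $K'$. So $\lim\|\psi(a)-\iota(a)\|\leq C_W^2/K'$. Let $K'\to\infty$.
\end{proof}

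We now identify $\B'$ with $\B$ and $\X'$ with $\X$. By Lemma (\ref{equiv-lemma}), both $\bT$ and $\bT'$ cover the action $\bb$.

Let $\X^\infty\subseteq\X$ and $\B^\infty\subseteq\B$ consist of the classes of sequences whose derivatives of each order $j$, for $T$ and $\beta$, are $O(\ell^{-j})$. These subspaces are dense by (\ref{smooth-eq}), and $\X^\infty$ is stable under $\B^\infty$ and $\bT$. Until the end of this section, $\nabla_v$ is the derivative for $\bT$. As $\Rel$ projects onto $\mathscr{D}$, the vector $\Theta[\xi]$ has a representative $\xi'$ with $\DN'(\xi')\leq\DN(\xi)$. Hence, for $\xi\in\X^\infty$:
\begin{equation}\label{key-eq}
\|\bT_x'\xi-\xi\|\leq\|x\|\max\Big\{\|\xi\|,\ \sup_{\|v'\|\leq1}\|\nabla_{v'}\xi\|\Big\}\text{.}
\end{equation}

Fix an exposed point $v$ of the unit ball of $\R^2$, and abbreviate $\bT_{tv},\bT'_{tv},\bb_{tv}$ to $\bT_t,\bT'_t,\bb_t$. For $0\leq s\leq t\leq1$, put:
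\begin{equation*}
R_{s,t}=\bT_{-t}\bT'_{t-s}\bT_s\quad\text{and}\quad q_{s,t}(\xi)=\ip{(R_{s,t}-1)\xi}{\xi}\text{.}
\end{equation*}
The $R_{s,t}$ are unitary module maps, and $R_{t,u}R_{s,t}=R_{s,u}$. By (\ref{key-eq}), for $\xi\in\X^\infty$:
\begin{equation}\label{R-eq}
\|(R_{s,t}^*-1)\xi\|=\|(R_{s,t}-1)\xi\|\leq C_\xi(t-s)\text{.}
\end{equation}
The next lemma is a numerical range argument in the spirit of Lumer \cite{Lumer}. In the remainder of this section we work inside the ultraproduct, and $O$, $o$ refer to the displayed real variables.

\begin{lemma}\label{range-lemma}
Let $\zeta\in\X^\infty$ have norm one. For each choice of sign, there is a state $\varphi$ of $\B$ with $\varphi\ip{\zeta}{\zeta}=1$ and $\pm\Im\varphi(q_{s,t}(\zeta))\leq o(t-s)$, uniformly as $t-s\to0$.
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\|\lambda\zeta-i\nabla_v\zeta\|-\lambda$ is nonincreasing, with a finite limit $\mu$ at $+\infty$. Choose states $\varphi_\lambda$ at which these norms are attained. Then:
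\begin{equation*}
\lambda^2+2\lambda\mu+o(\lambda)=\lambda^2\varphi_\lambda\ip{\zeta}{\zeta}+2\lambda\Im\varphi_\lambda\ip{\nabla_v\zeta}{\zeta}+O(1)\text{.}
\end{equation*}
A weak* cluster point $\varphi$ thus satisfies $\varphi\ip{\zeta}{\zeta}=1$ and $\Im\varphi\ip{\nabla_v\zeta}{\zeta}\geq\mu$. Put $\zeta_t=\bT_t\zeta$ and $\varphi^t=\varphi\circ\bb_{-t}$. All the estimates below are uniform in $t\in[0,1]$.

Choose $p_0\in\R^2$ such that $p_0\cdot v=1>p_0\cdot v'$ for every other $v'$ in the unit ball. For $j\geq1$, let $W_j=[U_n]\in\B^\infty$, where $n$ is a lattice point nearest to $jp_0/\ell$. Then $\bb_xW_j=e^{ip_j\cdot x}W_j$ for $x\in\R^2$, with $|p_j-jp_0|\leq1$. Put $\lambda_j=p_j\cdot v$. We claim that, as $j\to\infty$:
\begin{equation*}
\sup_{\|v'\|\leq1}\|\nabla_{v'}(W_j\zeta_t)\|=\sup_{\|v'\|\leq1}\|(p_j\cdot v')\zeta_t-i\nabla_{v'}\zeta_t\|\leq\lambda_j+\mu+\delta_j\text{, with }\delta_j\to0\text{.}
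\end{equation*}
Indeed, up to sign, a maximizer $v'$ has $p_j\cdot v'\geq j-O(1)$, so $v'\to v$. The maximum is therefore $p_j\cdot v'+\mu+o(1)$. Finally, $p_j\cdot(v'-v)\leq(p_j-jp_0)\cdot(v'-v)=o(1)$.

For large $j$, apply (\ref{key-eq}) to $W_j\zeta_t$. For $h>0$, we get:
\begin{equation*}
\|e^{i\lambda_jh}\bT'_h\zeta_t-\zeta_t\|\leq h(\lambda_j+\mu+\delta_j)\text{.}
\end{equation*}
Apply $\Im\varphi^t\ip{\cdot}{\zeta_t}$, and use $\varphi^t\ip{\bT_h'\zeta_t}{\zeta_t}=1+O(h)$. The term $h\lambda_j$ cancels, and:
\begin{equation*}
\Im\varphi^t\ip{\bT_h'\zeta_t}{\zeta_t}\leq h(\mu+\delta_j)+O_j(h^2)\text{.}
\end{equation*}
On the other hand, $\Im\varphi^t\ip{\bT_h\zeta_t}{\zeta_t}=\Im\varphi\ip{\bT_h\zeta}{\zeta}\geq h\mu-O(h^2)$. As $j$ is arbitrary, $\Im\varphi^t\ip{(\bT_h'-\bT_h)\zeta_t}{\zeta_t}\leq o(h)$.

Now $\varphi(q_{t-h,t}(\zeta))=\varphi^t\ip{(\bT_h'-\bT_h)\zeta_{t-h}}{\zeta_t}$. The vector $\zeta_{t-h}-\zeta_t$ and its first derivatives are $O(h)$, so $(\bT_h'-\bT_h)(\zeta_{t-h}-\zeta_t)=O(h^2)$ by (\ref{key-eq}). This proves the lemma for the sign $+$. For the other sign, start from $\lambda\zeta+i\nabla_v\zeta$ and use $W_j^*$.
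\end{proof}

\begin{proof}[Proof of Theorem (\ref{connection-thm})]
Let $\xi\in\X^\infty$ have norm one. By (\ref{R-eq}):
\begin{equation*}
\|(q_{s,u}-q_{s,t}-q_{t,u})(\xi)\|=\|\ip{(R_{s,t}-1)\xi}{(R_{t,u}^*-1)\xi}\|\leq C_\xi^2(t-s)(u-t)\text{.}
\end{equation*}
Fix $s<t$. As in the sewing lemma \cite{FP}, sum $q(\xi)$ over the intervals of the $j$th dyadic subdivision of $[s,t]$. Consecutive sums differ by at most $2^{-j-2}C_\xi^2(t-s)^2$. So they converge to some $iH(\xi)\in\B$, with:
\begin{equation}\label{sew-eq}
\|q_{s,t}(\xi)-iH(\xi)\|\leq C_\xi^2(t-s)^2\text{.}
\end{equation}
Since $2\Re q(\xi)=-\ip{(R-1)\xi}{(R-1)\xi}$ is of second order, $H(\xi)$ is self-adjoint. Also $H(a\xi)=aH(\xi)a^*$ for all $a\in\B$.

Suppose that $H=H(\xi)$ has a nonzero positive part. Functional calculus gives $a_0\geq0$, $a_0\neq0$, and $\kappa>0$ with $a_0Ha_0\geq\kappa a_0^2\geq\kappa\ip{a_0\xi}{a_0\xi}$. As $H(a_0\xi)\neq0$, we have $a_0\xi\neq0$. If $a\in\B^\infty$ is close enough to $a_0$, then $a\xi\neq0$, and $\varphi(H(a\xi))>0$ for every state with $\varphi\ip{a\xi}{a\xi}=\|a\xi\|^2$. Lemma (\ref{range-lemma}), summed over dyadic intervals, provides such a state with $\varphi(H(a\xi))\leq0$. Hence $H\leq0$. The other sign gives $H\geq0$, so $H=0$.

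By (\ref{sew-eq}) and polarization, $\ip{(R_{s,t}-1)\eta}{\xi}=o(t-s)$ for $\xi,\eta\in\X^\infty$. By (\ref{R-eq}) and density, this remains true for all $\eta\in\X$. Thus the continuous function $t\mapsto\ip{R_{0,t}\eta}{\xi}$ has right derivative zero, and is constant. So $\bT'_{tv}=\bT_{tv}$ for $t\in[0,1]$, and hence for all $t$.

The unit ball of $\R^2$ is the closed convex hull of its exposed points, so this applies to two independent directions. Their commutation relation gives $\lim\ell^2F=\lim\ell^2F'$, and then $\bT_x'=\bT_x$ for all $x$. The statement on $U_n$ follows from Theorem (\ref{base-thm}).
\end{proof}

\section{The distance formula}

\begin{theorem}\label{main-thm}
Let $\|\cdot\|$ be a norm on $\R^2$. There is a constant $C\geq1$ with the following property. Let $\E,\E'$ be any two Heisenberg, free or zero modules over quantum $2$-tori, with parameters $(\theta,c,k)$, $(\theta',c',k')$ and sizes $\sz,\sz'$. Set:
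\begin{equation*}
\Delta(\E,\E')=\min_{(\theta'',c'',k'')\in\Gamma\cdot(\theta',c',k')}\left(\sqrt{|\theta-\theta''|}+(\sz+\sz')\,\mathbf{1}_{(c,k)\neq(c'',k'')}\right)\text{.}
\end{equation*}
Then:
\begin{equation*}
C^{-1}\Delta(\E,\E')\leq\prop(\E,\E')\leq C\,\Delta(\E,\E')\text{.}
\end{equation*}
\end{theorem}

It remains to extract integers from Theorem (\ref{connection-thm}), whose setting we keep. Give $\E^2=\E\otimes\C^2$ the maximum norm. Call two bounded sequences of $\C$-linear operators, on $\E^2$ and $\E'^2$, \emph{matched} if they induce operators on $\X^2$ and $\X'^2$ which $\Theta$ intertwines.

Matched pairs form an algebra which contains the fixed $2\times2$ matrices. By Theorem (\ref{connection-thm}), it contains $(U_n,U_n')$, and it contains $(T_{\ell x},T'_{\ell x'})$ whenever the sequences $x,x'$ have the same finite limit. By strong continuity, it also contains sums and integrals of products of these isometries against two kernels which converge in $L^1$ to a common limit.

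The Borsuk-Ulam theorem gives dimension-free lower bounds for the classical Gromov-Hausdorff distance \cite{LMS}. It plays the same role here.

\begin{lemma}\label{BU-lemma}
Let $P,P'$ be matched idempotents of finite rank. Suppose that $\ell\,\DN(P\xi)=O(\|\xi\|)$ and $\ell\,\DN'(P'\xi')=O(\|\xi'\|)$, componentwise and uniformly. Then $\rank P=\rank P'$.
\end{lemma}

\begin{proof}
By symmetry, suppose $\rank P>\rank P'$. Let $\Sigma$ be the unit sphere of the range of $P$. Cover it by finitely many open balls of radius $\eps$ with centers $\xi_j\in\Sigma$, and take a subordinate partition of unity $\phi_j$. Choose $\xi_j'$ such that $(\xi_j,\xi_j')\in l\Rel$ componentwise, with one $l=O(1/\ell)$. The map
\begin{equation*}
(f,f'):\xi\in\Sigma\longmapsto\frac12\sum_j(\phi_j(\xi)-\phi_j(-\xi))(\xi_j,\xi_j')
\end{equation*}
is continuous and odd, takes values in $l\Rel$ componentwise, and satisfies $\|f(\xi)-\xi\|\leq\eps$. By the Borsuk-Ulam theorem, $P'f'(\xi)=0$ for some $\xi\in\Sigma$. For the resulting sequence of unit vectors:
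\begin{equation*}
\Theta[\xi]=\Theta P[\xi]=P'\Theta[f(\xi)]=[P'f'(\xi)]=0\text{.}
\end{equation*}
This is impossible, since $\Theta$ is an isometry.
\end{proof}

\begin{lemma}\label{class-lemma}
Under (\ref{scale-eq}), we have $(c,k)=(c',k')$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\lim\ell^2F\neq0$.} By Theorem (\ref{connection-thm}), both modules are Heisenberg modules, $\eth$ is bounded, and $\eth'/\eth\to1$. In particular $c,c'$ have the same sign, and $\frac pq-\frac{p'}{q'}\to0$.

By (\ref{vacuum-eq}) and (\ref{smooth-eq}), the idempotents $\Pi(T)\otimes1$ and $\Pi(T')\otimes1$ satisfy the hypotheses of Lemma (\ref{BU-lemma}). Hence $d=d'$, and $c=c'$.

The operator $\rho(n)=T_{2\pi\eth n^\perp}U_n$ is an isometry of $\E$. It is matched with $\rho'(n)$, since $\eth/\ell$ and $\eth'/\ell$ have the same finite limit. Fix $\alpha\in\{0,\frac12\}$ such that $t_0=\alpha+\lim\frac pq\notin\Z$, and fix an $\co{\alpha}$-representation $\rho_0$ on $\C^2$.

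For $t$ near $t_0$, Rieffel's construction \cite{Rrot}, with smooth functions depending continuously on $t$, gives projections $e_t\in\qt{t}$ such that $t\mapsto\hat e_t\in\ell^1(\Z^2)$ is continuous and $\tau(e_t)=t-\lfloor t_0\rfloor$. In a representation of finite dimension $m$, the rank of $e_t$ is $m\tau(e_t)$. Indeed, the rank of $\beta_x(e_t)$ is constant in $x$, and we may average over $x$. Therefore
\begin{equation*}
P=(\Pi(T)\otimes1)\cdot(\rho\otimes\rho_0)(e_{\alpha+p/q})
\end{equation*}
is an idempotent of rank $2d(\alpha+\frac pq-\lfloor t_0\rfloor)$. Lemma (\ref{BU-lemma}) applies to $P$ and its analogue $P'$. It gives $\frac pq=\frac{p'}{q'}$, so $k=k'$.

\emph{Case 2: $\lim\ell^2F=0$.} Then $\ell=1$ and $F,F'\to0$. Thus $k/r=1-2\pi F\theta\to1$ and $c/k\to0$, and likewise for $\E'$. Put $\kappa=\sqrt{k/r}$ and:
\begin{equation*}
\tilde U_n=T_{\frac{2\pi\theta}{1+\kappa}n^\perp}U_n\text{,}\qquad\tilde T_x=T_{x/\kappa}\text{.}
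\end{equation*}
These isometries are matched with their primed analogues. On the $L^2$-completion of $\E$, the system $(\tilde U,\tilde T)$ is unitarily equivalent to the system $(U,T)$ of a standard module with parameters $(0,c,k)$. For a Heisenberg module, this holds because $\tilde U_n=\sigma_\eth^{\kappa n}\otimes\rho(n)$ and $\kappa^2\eth=-\frac pq$. For a free module, it holds because $\tilde U_nU_m=U_{n+m}$. This Hilbert space is therefore the space of $L^2$-sections of a Hermitian vector bundle $V$ of rank $k$ over $\R^2/2\pi\Z^2$. The $\tilde U_n$ are multiplications by characters, and $\tilde T$ is parallel transport for a connection of constant scalar curvature $\frac c{2\pi k}$.

For $j=\pm1$, fix a Hermitian line bundle $L_j$ with a connection of constant curvature $\frac j{2\pi}$, and fix a smooth isometric embedding of $L_j$ in the trivial bundle $\C^2$. Parallel transport in $L_j$ along straight lines is translation by $x$, followed by multiplication by a smooth function $\gamma_x:\T^2\to M_2(\C)$. Here $\gamma_0$ is the projection onto $L_j$. By (\ref{transport-eq}) for $L_j$, all derivatives of $\gamma$ grow at most polynomially in $x$.

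The transport of $V\otimes L_j$ is $S_x=\gamma_x(\tilde U)\tilde T_x$, extended by zero on the orthogonal complement. Its curvature is $\frac{c+jk}{2\pi k}\to\frac j{2\pi}$. Its vacuum vectors are the holomorphic sections of $V\otimes L_j$, for the orientation which makes the curvature positive. By the Riemann-Roch and Kodaira vanishing theorems, $P_j=\Pi(S)$ has rank $|c+jk|=k+jc$.

By (\ref{vacuum-eq}), $P_j=\sum_n\int K_j(n,x)\tilde U_n\tilde T_x\,dx$, where the matrix kernels $K_j$ and $K_j'$ converge to a common limit in the Schwartz space of $\Z^2\times\R^2$. So $P_j$ restricts to an idempotent of $\E^2$, of the same rank by density, and it is matched with $P_j'$. By (\ref{smooth-eq}), $\DN(P_j\xi)=O(\|\xi\|)$, and likewise for $P'_j$. Lemma (\ref{BU-lemma}) gives $k\pm c=k'\pm c'$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main-thm})]
The upper bound follows from Theorem (\ref{upper-thm}) and Lemma (\ref{sym-lemma}).

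If the lower bound fails, there are sequences with $\prop(\E,\E')<\eps=o(\Delta(\E,\E'))$. As $\Delta\leq3$, we have $\eps\to0$. Both $\Delta$ and $\prop$ are symmetric, and invariant under $\Gamma$ in each variable. So we may assume that $\sz\geq\sz'$, that Convention (\ref{seq-conv}) holds, and that $\E'$ is normalized as in Theorem (\ref{base-thm}). That theorem gives:
\begin{equation*}
\Delta(\E,\E')\leq O(\eps)+2\sz\,\mathbf{1}_{(c,k)\neq(c',k')}\text{.}
\end{equation*}
Since $\eps=o(\Delta)$, the classes differ and $\eps=o(\sz)$. This contradicts Lemma (\ref{class-lemma}).
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Two standard modules are fully isometric if and only if their parameters lie in one $\Gamma$-orbit.
\item If $\prop(\E,\E')<C^{-1}(\sz+\sz')$ then, after a symmetry, $\E$ and $\E'$ have the same class and $\prop(\E,\E')\asymp\sqrt{|\theta-\theta'|}$.
\item Standard modules $\E_j$ converge to a nonzero standard module $\E$ if and only if, after symmetries, $\theta_j\to\theta$ and $\E_j$ eventually has the class of $\E$.
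\item They converge to the zero module over $\qt{\theta}$ if and only if, after symmetries, $\theta_j\to\theta$ and $\sz_j\to0$. No condition on the ranks is needed.
\item The standard modules form a complete metric space. In particular, every limit of Heisenberg modules is a Heisenberg module or a zero module.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertions (1)--(4) are read off Theorem (\ref{main-thm}). For (5), take a Cauchy sequence. If the sizes tend to $0$ along a subsequence, a further subsequence converges by (4). Otherwise the sizes are eventually bounded below. By (2), after symmetries, a tail then has a constant class $(c,k)$ and bounded $\theta_j$. A subsequence of the $\theta_j$ converges to some $\theta$, and $c\theta+k>0$ by the bound on the sizes. We conclude by (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} K. Aguilar and J. Yu, \emph{The Fell topology and the modular Gromov-Hausdorff propinquity}, arXiv:2211.11107.

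\bibitem{Connes} A. Connes, \emph{C*-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris \textbf{290} (1980), 599--604.

\bibitem{CR} A. Connes and M. A. Rieffel, \emph{Yang-Mills for noncommutative two-tori}, Contemp. Math. \textbf{62} (1987), 237--266.

\bibitem{EL} R. Exel and T. Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem{FP} D. Feyel and A. de La Pradelle, \emph{Curvilinear integrals along enriched paths}, Electron. J. Probab. \textbf{11} (2006), 860--892.

\bibitem{Folland} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{GLL} M. Gerhold, A. Lamando and F. Luef, \emph{Linear deformations of Heisenberg modules and Gabor frames}, arXiv:2406.03724.

\bibitem{GS} M. Gerhold and O. Shalit, \emph{Dilations of $q$-commuting unitaries}, arXiv:1902.10362.

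\bibitem{HR} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

\bibitem{HS} P. de la Harpe and G. Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann. Inst. Fourier \textbf{34} (1984), 241--260.

\bibitem{Huang} L. Huang, \emph{Metrized quantum vector bundles over quantum tori built from Riemannian metrics and Rosenberg's Levi-Civita connections}, SIGMA \textbf{14} (2018), 079.

\bibitem{Johnson} B. E. Johnson, \emph{Approximately multiplicative maps between Banach algebras}, J. London Math. Soc. \textbf{37} (1988), 294--316.

\bibitem{Lprop} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411.

\bibitem{Ldual} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), arXiv:1311.0104.

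\bibitem{Lmod} F. Latr\'emoli\`ere, \emph{The modular Gromov-Hausdorff propinquity}, Dissertationes Math. \textbf{544} (2019), arXiv:1608.04881.

\bibitem{Lheis} F. Latr\'emoli\`ere, \emph{Heisenberg modules over quantum $2$-tori are metrized quantum vector bundles}, Canad. J. Math. \textbf{72} (2020), arXiv:1703.07073.

\bibitem{Lconv} F. Latr\'emoli\`ere, \emph{Convergence of Heisenberg modules over quantum $2$-tori for the modular Gromov-Hausdorff propinquity}, arXiv:1803.06601.

\bibitem{LMS} S. Lim, F. M\'emoli and Z. Smith, \emph{The Gromov-Hausdorff distance between spheres}, arXiv:2105.00611.

\bibitem{Mat} E. Matou\v{s}kov\'a, \emph{Almost isometries of balls}, J. Funct. Anal. \textbf{190} (2002), 507--525.

\bibitem{PV} M. Pimsner and D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product C*-algebras}, J. Operator Theory \textbf{4} (1980), 93--118.

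\bibitem{Rrot} M. A. Rieffel, \emph{C*-algebras associated with irrational rotations}, Pacific J. Math. \textbf{93} (1981), 415--429.

\bibitem{Rcan} M. A. Rieffel, \emph{The cancellation theorem for projective modules over irrational rotation C*-algebras}, Proc. London Math. Soc. \textbf{47} (1983), 285--302.

\bibitem{Rvb} M. A. Rieffel, \emph{Vector bundles and Gromov-Hausdorff distance}, J. K-Theory \textbf{5} (2010), 39--103.

\bibitem{Rsphere} M. A. Rieffel, \emph{Vector bundles for ``Matrix algebras converge to the sphere''}, arXiv:1711.04054.

\end{thebibliography}

\end{document}
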